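\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bfd}{\mathbf d}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\title[The manifold of kink clusters]{The manifold of kink clusters\\ for scalar fields in dimension 1+1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A kink cluster is a solution of a scalar field equation in dimension $1+1$ which converges in the energy space to a superposition of $n$ infinitely separated kinks at rest. For even double-well potentials, Jendrej and Lawrie proved that a cluster is determined by the initial positions of its kinks if these lie near one explicit trajectory. They conjectured that the same holds for all well-separated positions, and that the clusters form a smooth manifold.

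We prove that every choice of well-separated positions is realized by exactly one cluster which stays near the multikink configurations, and that this cluster is a $C^\infty$ function of the positions. The set of all clusters is a smoothly and injectively immersed copy of $\R^n$, and the clusters modulo translations are parametrized by an open simplex of dimension $n-2$. The condition of staying near the multikinks cannot be removed: without it, uniqueness fails for three sine-Gordon kinks. We assume no symmetry of the potential, and we show that a chain of non-degenerate vacua carries clusters if and only if it alternates between two adjacent vacua. The proofs rely on a reduction, accurate to infinite order, to a finite-dimensional system, and on the convexity of the attractive Toda interaction.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

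\subsection{Setting of the problem}
Let $U:\R\to[0,\infty)$ be of class $C^\infty$. This paper concerns real-valued solutions of
\begin{equation}\label{eq:csf}
\p_t^2\phi-\p_x^2\phi+U'(\phi)=0,\qquad (t,x)\in\R\times\R .
\end{equation}
We write $\bs\phi=(\phi,\p_t\phi)$. The conserved energy is
\[
E(\bs\phi)=\int_\R\Big(\frac12(\p_t\phi)^2+\frac12(\p_x\phi)^2+U(\phi)\Big)dx .
\]
We fix $n\ge2$ and a \emph{chain of vacua}, that is, real numbers $\omega_0,\dots,\omega_n$ such that
\begin{itemize}
\item $U(\omega_k)=0$ and $m_k:=\sqrt{U''(\omega_k)}>0$ for $0\le k\le n$,
\item $\omega_{k-1}\ne\omega_k$, and $U>0$ strictly between $\omega_{k-1}$ and $\omega_k$, for $1\le k\le n$.
\end{itemize}
The chain is \emph{alternating} if $\omega_{k+1}=\omega_{k-1}$ for $1\le k<n$. By the \emph{symmetric case} we mean the setting of Jendrej and Lawrie \cite{JL}, in which $U$ is even, $\omega_k=(-1)^k$ and $m_k=1$. It contains the $\phi^4$ and sine-Gordon models. Our assumptions also cover, for instance, the $\phi^6$ model, whose adjacent vacua have different masses.

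The $k$th \emph{kink} is the solution $H_k$ of $\p_x^2H_k=U'(H_k)$ going from $\omega_{k-1}$ to $\omega_k$, with $H_k(0)=\frac12(\omega_{k-1}+\omega_k)$. It is strictly monotone, satisfies $|\p_xH_k|=\sqrt{2U(H_k)}$, and has energy $M_k:=\|\p_xH_k\|_{L^2}^2$. The first-order equation gives
\begin{equation}\label{eq:tails}
\begin{aligned}
H_k(x)&=\omega_k-\kappa_k^+e^{-m_kx}+O(e^{-2m_kx}) &&\text{for }x\ge0,\\
H_k(x)&=\omega_{k-1}+\kappa_k^-e^{m_{k-1}x}+O(e^{2m_{k-1}x}) &&\text{for }x\le0,
\end{aligned}
\end{equation}
where $\kappa_k^\pm\neq0$ have the sign of $\omega_k-\omega_{k-1}$. These expansions can be differentiated any number of times. We set $E_*:=M_1+\dots+M_n$.

For $\vec a\in\R^n$, define the multikink configuration and its translation modes by
\[
H(\vec a):=\omega_0+\sum_{k=1}^n\big(H_k(\cdot-a_k)-\omega_{k-1}\big),\qquad \bs H(\vec a):=(H(\vec a),0),\qquad Z_k:=\p_{a_k}H(\vec a).
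\]
Let $\cE:=H^1\times L^2$. The phase space is the affine space $\cE_\omega:=\bs H(\vec a)+\cE$, which does not depend on $\vec a$. The nonlinearity is smooth from $H(\vec a)+H^1$ to $L^2$. The energy bounds $\p_t\phi$ and $\p_x\phi$ in $L^2$, hence it bounds $\bs\phi(t)-\bs\phi(0)$ in $\cE$ on bounded time intervals. Thus \eqref{eq:csf} defines a global flow $S_t$, and each $S_t$ is a $C^\infty$ diffeomorphism of $\cE_\omega$.

\subsection{Kink clusters and their positions}
The strength of the interactions is measured by
\[
w_k(\vec a):=2m_k|\kappa_k^+\kappa_{k+1}^-|\,e^{-m_k(a_{k+1}-a_k)},\qquad \rho(\vec a):=\sum_{k=1}^{n-1}w_k(\vec a).
\]
The function $\rho$ is convex, so $\cA(\eta):=\{\vec a\in\R^n:\rho(\vec a)<\eta\}$ is a convex open set. The distance of a state to the well-separated multikinks is
\[
\bfd(\bs\phi_0):=\inf_{\vec a\in\R^n}\big(\|\bs\phi_0-\bs H(\vec a)\|_\cE^2+\rho(\vec a)\big).
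\]

\begin{definition}
A solution $\bs\phi:\R\to\cE_\omega$ is a \emph{kink cluster} if $\bfd(\bs\phi(t))\to0$ as $t\to\infty$. We let $\cM\subset\cE_\omega$ be the set of initial data of kink clusters.
\end{definition}

Every cluster has energy $E_*$. In the symmetric case, $\bfd$ is comparable to the distance used in \cite{JL} whenever one of the two is small. By \cite[Proposition 1.3]{JL}, our clusters are then exactly the kink $n$-clusters of that paper. Positions are assigned by the following standard lemma, proved in Section~\ref{sec:static}.

\begin{lemma}[Positions]\label{lem:mod}
There exist $r_0,\eta_*>0$ such that, if $\bfd(\bs\phi_0)<\eta_*$, exactly one vector $\vec a=\vec a(\bs\phi_0)$ satisfies
\[
\|\phi_0-H(\vec a)\|_{H^1}^2+\rho(\vec a)<r_0,\qquad \la\phi_0-H(\vec a),Z_k\ra=0\quad\text{for }1\le k\le n.
\]
Moreover, $\|\bs\phi_0-\bs H(\vec a)\|_\cE^2+\rho(\vec a)\lesssim\bfd(\bs\phi_0)$. The map $\bs\phi_0\mapsto\vec a(\bs\phi_0)$ is smooth, with bounded derivatives of each positive order.
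\end{lemma}

\subsection{Main results}
In the symmetric case, \cite[Theorem 2]{JL} provides a cluster with any prescribed well-separated initial positions. The classification result \cite[Theorem 3]{JL} gives uniqueness, among clusters for which $\bfd$ stays small, under the restriction
\begin{equation}\label{eq:tube}
\max_{1\le k<n}\Big|a_{k+1}-a_k-2\log(\kappa t_0)+\log\frac{Mk(n-k)}2\Big|\ll1\qquad\text{for some }t_0\gg1,
\end{equation}
where $\kappa=|\kappa_k^\pm|$ and $M=M_k$. Modulo translations, this is a thin neighborhood of a half-line. Jendrej and Lawrie conjecture that the restriction is unnecessary and that $\cM$ is smooth; see the discussion before Theorem 3, and Remark 1.9, in \cite{JL}. Our main result removes \eqref{eq:tube}, gives smoothness, and dispenses with the symmetry.

\begin{mainthm}[Classification of kink clusters]\label{thm:main}
Let the chain be alternating. There exist $\eta_0,\eta_1>0$ and a $C^\infty$ map $\bs\Phi:\cA(\eta_1)\to\cM$ with the following properties.
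\begin{enumerate}
\item[(i)] For all $\vec a_0\in\cA(\eta_1)$ we have $\vec a(\bs\Phi(\vec a_0))=\vec a_0$ and
\[
\bfd\big(S_t\bs\Phi(\vec a_0)\big)\lesssim\big(\rho(\vec a_0)^{-1/2}+t\big)^{-2}\qquad\text{for all }t\ge0 .
\]
\item[(ii)] If a solution satisfies $E(\bs\phi)\le E_*$ and $\bfd(\bs\phi(t))<\eta_0$ for all $t\ge0$, then $\vec a_0:=\vec a(\bs\phi(0))$ belongs to $\cA(\eta_1)$ and $\bs\phi(0)=\bs\Phi(\vec a_0)$.
\item[(iii)] For every multi-index $\gamma$ we have $\|\p^\gamma(\bs\Phi-\bs H)(\vec a)\|_\cE\le C_\gamma\,\rho(\vec a)^{1/2}$.
\end{enumerate}
In particular, there is $L_0$ such that, whenever $a_{0,k+1}-a_{0,k}\ge L_0$ for all $k$, exactly one kink cluster satisfies $\vec a(\bs\phi(0))=\vec a_0$ and $\bfd(\bs\phi(t))<\eta_0$ for all $t\ge0$.

In the symmetric case, the same statement holds with the positions defined in \cite[Lemma 1.5]{JL} in place of those of Lemma~\ref{lem:mod}.
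\end{mainthm}

The next theorem describes all clusters, with no smallness assumption. Let
\[
\Delta:=\{q\in(0,\infty)^{n-1}:q_1+\dots+q_{n-1}=1\}.
\]

\begin{mainthm}[The manifold of kink clusters]\label{thm:manifold}
Let the chain be alternating. There is a family $(\bs\phi_q)_{q\in\Delta}$ of kink clusters such that
\[
\bs\Theta:\R\times\R\times\Delta\to\cE_\omega,\qquad\bs\Theta(t,x_0,q):=\bs\phi_q(t,\cdot-x_0),
\]
is an injective $C^\infty$ immersion with image $\cM$. The symplectic form $\la\psi_1,\dot\psi_2\ra-\la\dot\psi_1,\psi_2\ra$ vanishes on its tangent spaces.
\end{mainthm}

Thus $\cM$ is a smooth manifold diffeomorphic to $\R^n$. Every cluster is a smooth function of $(t,x)$, and is a space-time translate of exactly one $\bs\phi_q$.

\begin{remark}
The local piece $\bs\Phi(\cA(\eta_1))$ is embedded, because the position map is a smooth left inverse of $\bs\Phi$. As is usual for global stable manifolds, we do not claim that $\bs\Theta$ is an embedding.
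\end{remark}

We also determine which chains carry clusters, and how the kinks move. Define $\nu_1<\dots<\nu_n$ by $\nu_{k+1}-\nu_k=2/m_k$ and $\sum_kM_k\nu_k=0$. For $1\le k<n$, the number $\Gamma_k:=\sum_{j>k}M_j\nu_j$ is positive. Let $\vec a^{\,*}(t)$ be determined for $t>0$ by
\[
\sum_kM_ka_k^*(t)=0,\qquad w_k(\vec a^{\,*}(t))=\frac{\Gamma_k}{m_kt^2}\quad\text{for }1\le k<n .
\]

\begin{mainthm}[Asymptotic dynamics]\label{thm:asym}
If the chain is not alternating, there are no kink clusters. If it is alternating, there is $\delta>0$ such that every kink cluster satisfies, with $\vec a(t):=\vec a(\bs\phi(t))$, some $x_0\in\R$, and $t\to\infty$,
\begin{gather*}
|a_k(t)-a_k^*(t)-x_0|+|ta_k'(t)-\nu_k|=O(t^{-\delta}),\\
\|\phi(t)-H(\vec a(t))\|_{H^1}+\big\|\p_t\big(\phi(t)-H(\vec a(t))\big)\big\|_{L^2}=O\big(t^{-2}\sqrt{\log t}\big).
\end{gather*}
\end{mainthm}

In the symmetric case $\nu_k=2k-n-1$ and $\Gamma_k=Mk(n-k)$, in agreement with \cite[Theorem 1]{JL}.

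Both Theorem~\ref{thm:main} and \cite[Theorem 3]{JL} require $\bfd$ to stay small for all $t\ge0$. The conjecture in \cite[Remark 1.9]{JL} is stated without this condition: it asks whether the positions parametrize $\cM\cap\{\bfd<\eta\}$ for small $\eta$. In that form it is false.

\begin{mainthm}[Non-uniqueness in the presence of a collision]\label{thm:sg}
Let $U(\phi)=\pi^{-2}(1+\cos\pi\phi)$, $n=3$ and $\omega_k=(-1)^k$. For every $\eta>0$, the set $\cM\cap\{\bfd<\eta\}$ contains two distinct states with the same positions, both in the sense of Lemma~\ref{lem:mod} and in the sense of \cite{JL}.
\end{mainthm}

\subsection{Structure of the paper and main ideas}
Section~\ref{sec:static} contains the static estimates. In Section~\ref{sec:mod} we show that a solution as in Theorem~\ref{thm:main}(ii) satisfies $\rho(\vec a(t))\simeq(t_0+t)^{-2}$, uniformly in the initial positions. This controls only the strongest interaction, and the other gaps may be arbitrarily large. For this reason the classification cannot be based on linearizing around $\vec a^{\,*}$.

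In Section~\ref{sec:approx} we construct a $2n$-dimensional family of states $\bs Q(\vec a,\vec v)$ which is invariant under the flow up to an error vanishing to infinite order. The motion on it is a perturbation of the attractive Toda system $M_ka_k''=\p_{a_k}\rho$. Since $\rho$ is convex, the distance between two solutions of the Toda system is a convex function of time. Hence two solutions which start at the same point, and whose velocities tend to zero, coincide. In Section~\ref{sec:ode} we show that this argument survives the perturbation and also controls derivatives of all orders.

In Section~\ref{sec:proj} we prove that every cluster follows a solution of the reduced system up to $O(t^{-N})$ for all $N$, and conversely. The linearized flow grows at most polynomially, so this correspondence is one-to-one and smooth. Theorems~\ref{thm:main}--\ref{thm:asym} are deduced in Section~\ref{sec:proofs}, and Theorem~\ref{thm:sg} is proved in Section~\ref{sec:sg}.

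\subsection{Further discussion and related results}
The closest works are \cite{JL} and its predecessor \cite{JL0}; we do not use their main theorems. For $n=2$ in the symmetric case, uniqueness up to translations is due to Jendrej, Kowalczyk and Lawrie \cite{JKL}, who left smoothness open. For general chains and \emph{distinct} limiting velocities, Chen and Jendrej \cite{CJ} constructed a smooth manifold of exponentially converging multikinks. We do not address non-zero limiting velocities, nor solutions containing radiation.

Several of our tools are borrowed. The localized momenta of Section~\ref{sec:mod} and the mixed energy--momentum functional of Section~\ref{sec:proj} are adapted from \cite{JKL,JL}, and have their origin in the work of Rapha\"el and Szeftel \cite{RS}. Reading off the force from the stress tensor is Manton's method \cite[Chapter 5]{MS}. Approximate multi-solitons of arbitrarily high order were used by Krieger, Martel and Rapha\"el \cite{KMR}, and for kinks by Moutinho \cite{Mo}. Solving backwards from a sequence of times goes back to Merle \cite{Me} and Martel \cite{Ma}. Convexity of the distance is classical for second-order equations with a monotone right-hand side, see Brezis \cite{Br}. Finally, the explicit solution behind Theorem~\ref{thm:sg} is not new: it is the threshold kink--antikink--kink solution described by Manton, Ole\'s, Roma\'nczukiewicz and Wereszczy\'nski \cite{MORW}. We only observe its consequence for the conjecture.

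\subsection{Notation}
Unless stated otherwise, implicit constants depend only on $U$ and the chain. The same holds for the exponent $\delta\in(0,\frac12]$, which is decreased finitely many times. The $L^2$ inner product is $\la\cdot,\cdot\ra$. We write $\bM:=\operatorname{diag}(M_1,\dots,M_n)$ and $y_k:=a_{k+1}-a_k$. Whenever a number $t_0\ge1$ has been specified, we set
\[
s=s(t):=t_0+t .
\]
Energy and momentum identities for solutions of $\p_t(h,\dot h)=(\dot h,\p_x^2h)+\bs e$, with $(h,\dot h)$ and $\bs e$ continuous in $\cE$, are computed as for smooth functions. They are justified by convolution in $x$.

\section{Interactions between the kinks}\label{sec:static}

In this section $\rho=\rho(\vec a)$ is small, so that $y_k\gtrsim|\log\rho|$ for all $k$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. We use the partition of unity
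\[
\chi_k(x):=\chi\Big(\frac{x-a_k}{y_k}\Big)-\chi\Big(\frac{x-a_{k-1}}{y_{k-1}}\Big),
\]
where the first term is replaced by $1$ if $k=n$, and the second by $0$ if $k=1$. By \eqref{eq:tails},
\begin{equation}\label{eq:chi}
\|\p_x\chi_k\|_{L^\infty}+\|\p_{\vec a}\chi_k\|_{L^\infty}\lesssim|\log\rho|^{-1},\qquad
\|(\chi_k-1_{j=k})\p_x^iZ_j\|_{L^2\cap L^\infty}\le C_i\rho^\delta .
\end{equation}
Since $\p_xH(\vec a)=-\sum_jZ_j$, it follows that
\begin{equation}\label{eq:cross}
\|Z_k+\chi_k\p_xH(\vec a)\|_{L^\infty}\lesssim\rho^\delta,\qquad
|\la\p_x^iZ_j,\p_x^{i'}Z_k\ra|\le C_{i,i'}\rho^\delta\quad\text{for }j\ne k .
\end{equation}
Put $\sigma_k:=1$ if $\omega_{k+1}=\omega_{k-1}$ and $\sigma_k:=-1$ otherwise, so that $\sigma_k=-\operatorname{sgn}(\kappa_k^+\kappa_{k+1}^-)$. Define
\[
W:=\sum_{k=1}^{n-1}\sigma_kw_k,\qquad R_0:=-\p_x^2H(\vec a)+U'(H(\vec a)),\qquad L:=-\p_x^2+U''(H(\vec a)).
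\]
Note that $LZ_k=\p_{a_k}R_0$.

\begin{lemma}\label{lem:inter}
We have $|E(\bs H(\vec a))-E_*|\lesssim\rho$ and, for every multi-index $\gamma$,
\begin{equation}\label{eq:R0}
\|\p_{\vec a}^\gamma R_0\|_{L^2}\le C_\gamma\rho|\log\rho|^{1/2},\qquad
\big|\p_{\vec a}^\gamma\big(\la R_0,Z_k\ra+\p_{a_k}W\big)\big|\le C_\gamma\rho^{1+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $H_j$ stands for $H_j(\cdot-a_j)$ and $H$ for $H(\vec a)$. Put $A_j:=\sum_{i<j}(H_i-\omega_i)$ and $B_j:=H_j-\omega_{j-1}$. Since $R_0=U'(H)-\sum_jU'(H_j)$ and $U'(\omega_{j-1})=0$, telescoping gives
\[
R_0=\sum_{j=2}^nA_jB_j\int_0^1\!\!\int_0^1U'''(\omega_{j-1}+rA_j+r'B_j)\,dr\,dr' .
\]
Therefore
\[
|\p^\gamma_{\vec a}R_0|\le C_\gamma\sum_{i<j}e^{-m_i(x-a_i)_+}e^{-m_{j-1}(a_j-x)_+}.
\]
A term with $j=i+1$ has $L^2$ norm $\lesssim y_i^{1/2}w_i\lesssim\rho|\log\rho|^{1/2}$. A term with $j>i+1$ is $\lesssim w_ie^{-m_i(x-a_{i+1})}$ for $x\ge a_{i+1}$, and $\lesssim w_{j-1}e^{-m_{j-1}(a_{i+1}-x)}$ for $x\le a_{i+1}$. This proves the first bound in \eqref{eq:R0}.

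Let $x_k:=\frac12(a_k+a_{k+1})$, with $x_0:=-\infty$ and $x_n:=\infty$. By \eqref{eq:tails}, $Z_k+1_{(x_{k-1},x_k)}\p_xH=O(\rho^\delta)$ in $L^2$. Hence, after decreasing $\delta$,
\[
\la R_0,Z_k\ra=-\int_{x_{k-1}}^{x_k}R_0\,\p_xH\,dx+O(\rho^{1+\delta})
=\Big[\tfrac12(\p_xH)^2-U(H)\Big]_{x_{k-1}}^{x_k}+O(\rho^{1+\delta}).
\]
For $1\le k<n$, set $A:=-\kappa_k^+e^{-m_ky_k/2}$ and $B:=\kappa_{k+1}^-e^{-m_ky_k/2}$. At the point $x_k$ we have $H=\omega_k+A+B+O(\rho)$ and $\p_xH=m_k(B-A)+O(\rho)$. The expression in brackets thus takes there the value
\[
-2m_k^2AB+O(\rho^{3/2})=-\sigma_km_kw_k+O(\rho^{3/2}).
\]
With $w_0=w_n=0$, we have $\p_{a_k}W=\sigma_km_kw_k-\sigma_{k-1}m_{k-1}w_{k-1}$. So $e:=\la R_0,Z_k\ra+\p_{a_k}W$ is $O(\rho^{1+\delta})$. On a unit ball in the variable $\vec a$, the function $\rho$ varies by a bounded factor and $\|e\|_{C^N}\le C_N$. The interpolation inequality $\|\p^\gamma e\|_{C^0}\le C\|e\|_{C^0}^{1-|\gamma|/N}\|e\|_{C^N}^{|\gamma|/N}$, with $N$ large, gives the second bound in \eqref{eq:R0} for all $\gamma$, with $\delta/2$ in place of $\delta$.

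Finally, $\p_{a_k}E(\bs H(\vec a))=\la R_0,Z_k\ra=O(\rho)$. We integrate this along the ray $\vec a+r(1,2,\dots,n)$, $r\ge0$, on which $\rho$ decays exponentially and the energy tends to $E_*$.
\end{proof}

\begin{lemma}\label{lem:coer}
If $h\in H^1$ is orthogonal to all $Z_k$, then $\la Lh,h\ra\gtrsim\|h\|_{H^1}^2$. The operator
\[
\mathcal L(\vec a):H^2\times\R^n\to L^2\times\R^n,\qquad
(h,\vec\mu)\mapsto\Big(Lh+\sum_k\mu_kZ_k,\ (\la h,Z_k\ra)_k\Big),
\]
is invertible. Its inverse, and each derivative of the inverse with respect to $\vec a$, is uniformly bounded.
\end{lemma}

\begin{proof}
The operator $L_k:=-\p_x^2+U''(H_k(\cdot-a_k))$ has strictly positive essential spectrum, and it annihilates the nowhere vanishing function $Z_k$. So $0$ is its lowest eigenvalue and is simple, and $\la L_kh,h\ra\ge c\|h\|_{H^1}^2-C\la h,Z_k\ra^2$ for all $h\in H^1$. Let $\tilde\chi_k:=\chi_k(\sum_j\chi_j^2)^{-1/2}$. Then
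\[
\la Lh,h\ra=\sum_k\la L\tilde\chi_kh,\tilde\chi_kh\ra-\sum_k\|h\,\p_x\tilde\chi_k\|_{L^2}^2 .
\]
The potentials of $L$ and $L_k$ differ by $O(\rho^\delta)$ on the support of $\chi_k$. If $h\perp Z_k$, then $|\la\tilde\chi_kh,Z_k\ra|\lesssim\rho^\delta\|h\|_{L^2}$. Coercivity now follows from \eqref{eq:chi}.

The Gram matrix of the $Z_k$ is $\bM+O(\rho^\delta)$, so it suffices to solve $\mathcal L(h,\vec\mu)=(f,0)$. The Lax--Milgram theorem gives a unique $h\in H^1$, orthogonal to all $Z_k$, such that $f-Lh$ lies in their span. Pairing with $Z_k$ bounds $\vec\mu$, and the equation then bounds $\p_x^2h$. The derivatives of $\mathcal L$ are bounded, hence so are those of $\mathcal L^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mod}]
Let $\vec b$ be such that $d:=\|\bs\phi_0-\bs H(\vec b)\|_\cE^2+\rho(\vec b)<\eta_*$. The map $\vec a\mapsto(\la\phi_0-H(\vec a),Z_k\ra)_k$ is $O(\sqrt d)$ at $\vec b$, and its Jacobian is $-\bM+O(\rho^\delta+\|\phi_0-H(\vec a)\|_{L^2})$. By the contraction principle it has a unique zero in a ball of fixed small radius around $\vec b$, and this zero is within $O(\sqrt d)$ of $\vec b$.

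If $r_0$ and $\eta_*\ll r_0$ are small, every vector $\vec a$ as in the statement lies in that ball. Indeed, $H(\vec a)$ is uniformly close to $H(\vec b)$, so each $b_k$ is close to some $a_j$. Both vectors are increasing with large gaps, which forces $j=k$. This gives uniqueness, and the estimate follows by taking the infimum over $\vec b$. Smoothness and the bounds on the derivatives come from the implicit function theorem.
\end{proof}

\section{A priori estimates on the positions}\label{sec:mod}

We call a solution \emph{$\eta$-trapped} if $E(\bs\phi)\le E_*$ and $\bfd(\bs\phi(t))<\eta$ for all $t\ge0$. The chain is still arbitrary. We begin with an elementary lemma, which is used again in Section~\ref{sec:ode}.

\begin{lemma}\label{lem:growth}
Let $0<T\le\infty$, and let $\ell:[0,T)\to(0,\infty)$ be a $C^1$ function such that $|\ell'|\le A$ and $\int_t^T\ell^{-2}\le A/\ell(t)$ for all $t$. Then $\ell(t)\simeq\ell(0)+t$, with constants depending only on $A$.
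\end{lemma}

\begin{proof}
The upper bound is clear. The function $r(t):=\int_t^T\ell^{-2}$ satisfies $(1/r)'\ge A^{-2}$, so $r(t)\le A^2/t$. Hence
\[
\frac{2A^2}t\ge r(t/2)\ge\int_0^{t/2}\frac{d\tau}{(\ell(t)+A\tau)^2}=\frac{t/2}{\ell(t)(\ell(t)+At/2)} .
\]
This gives $\ell(t)\gtrsim t$, and then $\ell(0)\le\ell(t)+At\lesssim\ell(t)$.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $\eta$ be small enough and let $\bs\phi$ be $\eta$-trapped. Set $\vec a(t):=\vec a(\bs\phi(t))$ and $t_0:=\rho(\vec a(0))^{-1/2}$. Then the chain is alternating and, for all $t\ge0$,
\[
\rho(\vec a(t))\simeq s^{-2},\qquad\|\bs\phi(t)-\bs H(\vec a(t))\|_\cE\lesssim s^{-1}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} (Basic estimates.) Write $H=H(\vec a(t))$, $\rho=\rho(\vec a(t))$ and $u:=\phi-H$. We have
\[
E_*\ge E(\bs\phi)=E(\bs H)+\tfrac12\|\p_t\phi\|_{L^2}^2+\la R_0,u\ra+\tfrac12\la Lu,u\ra+O(\|u\|_{H^1}^3),
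\]
so Lemmas~\ref{lem:inter} and \ref{lem:coer} give
\begin{equation}\label{eq:u}
\|u\|_{H^1}^2+\|\p_t\phi\|_{L^2}^2\lesssim\rho .
\end{equation}
The orthogonality conditions are $C^1$ in $(t,\vec a)$. Thus $\vec a\in C^1$, and
\begin{equation}\label{eq:aprime}
\sum_j\la Z_j,Z_k\ra a_j'+\la u,\p_xZ_k\ra a_k'=\la\p_t\phi,Z_k\ra .
\end{equation}
Following \cite[Section 4.2]{JL}, define $p_k:=\la Z_k-\chi_k\p_xu,\p_t\phi\ra$. From \eqref{eq:u} and \eqref{eq:aprime},
\begin{equation}\label{eq:p}
|a_k'|+|p_k|\lesssim\rho^{1/2},\qquad|M_ka_k'-p_k|\lesssim\rho^{1/2+\delta}.
\end{equation}

\textbf{Step 2.} (The force.) We claim that
\begin{equation}\label{eq:pprime}
p_k'=\p_{a_k}W+O(\rho/|\log\rho|).
\end{equation}
Put $V:=U(H+u)-U(H)-U'(H)u$ and $\mathcal N:=U'(H+u)-U'(H)-U''(H)u$. Both are $O(u^2)$ pointwise, and
\begin{gather*}
\p_tu=\p_t\phi-\sum_ja_j'Z_j,\qquad\p_t^2\phi=-R_0-Lu-\mathcal N,\\
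\p_xV=\big(U'(H+u)-U'(H)\big)\p_xu+\mathcal N\,\p_xH .
\end{gather*}
Differentiating $p_k$ and integrating by parts, we obtain
\begin{align*}
p_k'={}&-\la R_0,Z_k\ra+\int\p_x\chi_k\Big(\tfrac12(\p_t\phi)^2+\tfrac12(\p_xu)^2-V\Big)dx\\
&-\la Z_k+\chi_k\p_xH,\mathcal N\ra+\sum_ja_j'\la(\chi_k-1_{j=k})\p_xZ_j,\p_t\phi\ra\\
&-\la\p_t\chi_k\,\p_xu,\p_t\phi\ra-\la LZ_k,u\ra+\la\chi_k\p_xu,R_0\ra .
\end{align*}
By \eqref{eq:chi}--\eqref{eq:R0}, \eqref{eq:u} and \eqref{eq:p}, the integral is $O(\rho/|\log\rho|)$, the second line is $O(\rho^{1+\delta})$, and the third is $O(\rho^{3/2}|\log\rho|^{1/2})$. Now \eqref{eq:pprime} follows from \eqref{eq:R0}.

\textbf{Step 3.} (Decay.) Let $P_k:=\sum_{j>k}p_j$ for $0\le k<n$. By \eqref{eq:pprime},
\begin{equation}\label{eq:Pk}
P_0'=O(\rho/|\log\rho|),\qquad P_k'=-\sigma_km_kw_k+O(\rho/|\log\rho|)\quad\text{for }k\ge1 .
\end{equation}
So $B:=\sum_{k\ge1}\sigma_kP_k$ satisfies $B'\le-c\rho$ and $|B|\lesssim\rho^{1/2}$. It follows that $\rho$ is integrable on $[0,\infty)$, and therefore the decreasing function $B$ tends to $0$. Hence $\int_t^\infty\rho\lesssim B(t)\lesssim\rho(t)^{1/2}$. Also $|\rho'|\lesssim\rho^{3/2}$ by \eqref{eq:p}. Lemma~\ref{lem:growth} with $\ell=\rho^{-1/2}$ gives $\rho\simeq s^{-2}$, and \eqref{eq:u} gives the second estimate.

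\textbf{Step 4.} (The chain is alternating.) Suppose that $\sigma_k=-1$. Integrating \eqref{eq:Pk} from infinity, we get $P_k\le C/(s\log s)$ and $|P_0|\le C/(s\log s)$. Let $\bar a_-$ be the center of mass of $a_1,\dots,a_k$ and $\bar a_+$ that of $a_{k+1},\dots,a_n$, with weights $M_j$. By \eqref{eq:p}, $(\bar a_+-\bar a_-)'\le C/(s\log s)$. Thus $y_k\le\bar a_+-\bar a_-=O(\log\log s)$ as $t\to\infty$. This contradicts $w_k\lesssim s^{-2}$.
\end{proof}

From now on the chain is alternating, so that $W=\rho$.

\section{Construction of an almost invariant manifold}\label{sec:approx}

For $z=(\vec a,\vec v)\in\R^{2n}$, let $\eps(z):=(\rho(\vec a)+|\vec v|^2)^{1/2}$. The function $\eps^2$ is convex. We work on $\Omega:=\{\eps<\eps_0\}$, with $\eps_0$ small enough for Section~\ref{sec:static} to apply. For a Banach space $Y$, let $\cS^m(Y)$ be the set of smooth maps $f:\Omega\to Y$ such that
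\[
\|\p_{\vec a}^\gamma\p_{\vec v}^{\gamma'}f\|_Y\le C_{\gamma,\gamma'}\,\eps^{m-|\gamma'|}\qquad\text{for all }\gamma,\gamma',
\]
and let $\cS^\infty:=\bigcap_m\cS^m$. We omit $Y$ when it is finite-dimensional. Orders add under products, and $\eps^m\in\cS^m$. If $\vec F\in\cS^2$, the vector field $X(z):=(\vec v,\vec F(z))$, viewed as the derivation $\vec v\cdot\p_{\vec a}+\vec F\cdot\p_{\vec v}$, maps $\cS^m$ to $\cS^{m+1}$.

\begin{proposition}\label{prop:Q}
There exist $G\in\cS^{3/2}(H^2)$ and $\vec F\in\cS^2$ such that
\[
\bM\vec F-\nabla\rho\in\cS^{2+\delta},\qquad\la G,Z_k\ra=0\ \text{ for all }k,\qquad\|G\|_{H^2}\lesssim\eps^2|\log\eps|^{1/2},
\]
and such that $Q:=H(\vec a)+G$ satisfies
\[
R:=X^2Q-\p_x^2Q+U'(Q)\in\cS^\infty(L^2).
\]
\end{proposition}

\begin{proof}
Write $R[G,\vec F]$ for the last expression, computed for an arbitrary pair $(G,\vec F)$.

\textbf{Step 1.} (Effect of a correction.) Let $m\ge\frac32$, $G\in\cS^{3/2}(H^2)$, $g\in\cS^m(H^2)$ and $\vec f\in\cS^m$. Assume that $\vec F$ and $\vec F+\vec f$ belong to $\cS^2$. We claim that
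\begin{equation}\label{eq:corr}
R[G+g,\vec F+\vec f]-R[G,\vec F]-Lg-\sum_kf_kZ_k\in\cS^{m+3/2}(L^2).
\end{equation}
Let $\tilde X:=X+\vec f\cdot\p_{\vec v}$. Since $(\tilde X^2-X^2)H(\vec a)=\sum_kf_kZ_k$, the expression in \eqref{eq:corr} equals
\[
\tilde X^2g+\big(\tilde X(\tilde X-X)+(\tilde X-X)X\big)G+g\int_0^1\big(U''(H+G+rg)-U''(H)\big)dr .
\]
The first term has order $m+2$. The second has order $m+\frac32$, because $\tilde X-X$ raises the order by $m-1$. The integral belongs to $\cS^{3/2}(L^\infty)$, by the chain rule and the Sobolev embedding. This proves \eqref{eq:corr}.

\textbf{Step 2.} (Iteration.) Start from $G^{(0)}:=0$ and $\vec F^{(0)}:=\bM^{-1}\nabla\rho$. For $j\ge1$, set
\[
(g_j,\vec f_j):=-\mathcal L^{-1}(R^{(j-1)},0),\qquad G^{(j)}:=G^{(j-1)}+g_j,\qquad\vec F^{(j)}:=\vec F^{(j-1)}+\vec f_j,
\]
where $R^{(j)}:=R[G^{(j)},\vec F^{(j)}]$. By \eqref{eq:R0},
\[
R^{(0)}=R_0+\sum_k\big(F_k^{(0)}Z_k-v_k^2\p_xZ_k\big)\in\cS^{3/2}(L^2),\qquad\|R^{(0)}\|_{L^2}\lesssim\eps^2|\log\eps|^{1/2}.
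\]
By Lemma~\ref{lem:coer}, $g_1$ satisfies the same two estimates in $H^2$. Moreover, \eqref{eq:cross}, \eqref{eq:R0} and $\la\p_xZ_k,Z_k\ra=0$ give $\la R^{(0)},Z_k\ra\in\cS^{2+\delta}$, while $\la g_1,LZ_k\ra\in\cS^3$. Pairing the equation for $(g_1,\vec f_1)$ with $Z_k$, we find $\vec f_1\in\cS^{2+\delta}$. By induction, \eqref{eq:corr} now shows that $g_j$ and $\vec f_j$ have order $3j/2$, and that $R^{(j)}$ has order $3(j+1)/2$.

\textbf{Step 3.} (Borel summation.) Set
\[
G:=g_1+\sum_{j\ge2}\chi(\Lambda_j\eps)g_j,\qquad\vec F:=\vec F^{(1)}+\sum_{j\ge2}\chi(\Lambda_j\eps)\vec f_j .
\]
The functions $\chi(\Lambda\eps)$, $\Lambda\ge1$, are bounded in $\cS^0$ and supported in $\{\eps\le1/\Lambda\}$. We can thus choose $\Lambda_j\to\infty$ so that the $\cS^{3j/2-1}$ seminorms of the $j$th terms, with at most $j$ derivatives, are below $2^{-j}$. Since $1-\chi(\Lambda_j\eps)\in\cS^\infty$, the differences $G-G^{(j)}$ and $\vec F-\vec F^{(j)}$ have order $3(j+1)/2$ for every $j\ge1$. By \eqref{eq:corr}, so does $R[G,\vec F]$. The other assertions follow from Step 2.
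\end{proof}

We set $\dot Q:=XQ=\sum_kv_kZ_k+XG$ and $\bs Q:=(Q,\dot Q)$. Then $\bs Q-\bs H\in\cS^1(\cE)$, and
\begin{equation}\label{eq:inv}
D\bs Q(z)X(z)=\big(\dot Q,\ \p_x^2Q-U'(Q)+R\big).
\end{equation}
For $\lambda=(\vec\lambda^a,\vec\lambda^v)\in\R^{2n}$ we have, in $\cE$,
\begin{equation}\label{eq:DQ}
D\bs Q(z)\lambda=\Big(\sum_k\lambda_k^aZ_k,\sum_k\lambda_k^vZ_k\Big)+O(\eps^{1/2}|\lambda|).
\end{equation}

\section{Analysis of the reduced system}\label{sec:ode}

We now study the \emph{reduced system} $z'=X(z)$, that is, $\vec a\,''=\vec F(\vec a,\vec a\,')$. Convexity enters through the next lemma.

\begin{lemma}\label{lem:convex}
Let $A\ge1$, and let $t_0$ be large enough depending on $A$. Let $0\le T\le\infty$ and $0<\beta\le\frac12$. Suppose that $\vec b$ is a $C^2$ solution on $[0,T]\cap\R$ of
\begin{equation}\label{eq:linode}
\bM\vec b\,''=P\vec b+B_0\vec b+B_1\vec b\,'+\vec f,
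\end{equation}
where $P(t)$ is symmetric, $0\le P\le As^{-2}$, $|B_0|\le As^{-2-\delta}$ and $|B_1|\le As^{-1-\delta}$. Assume that
\[
\|\vec b\|_\beta:=\sup_t\,(s/t_0)^{-\beta}\big(|\vec b|+s|\vec b\,'|\big)\quad\text{and}\quad[\vec f]_\beta:=\sup_t\,(s/t_0)^{-\beta}s^2|\vec f|
\]
are finite, and that $\vec b\,'(T)=0$ if $T<\infty$. Then $\|\vec b\|_\beta\le C_A\big(|\vec b(0)|+\beta^{-1}[\vec f]_\beta\big)$.
\end{lemma}

\begin{proof}
Let $\vec e:=B_0\vec b+B_1\vec b\,'+\vec f$ and, for $r>0$, let $u:=(r^2+\vec b\cdot\bM\vec b)^{1/2}$. By the Cauchy--Schwarz inequality and $P\ge0$,
\[
u''=\frac{\vec b\,'\cdot\bM\vec b\,'+\vec b\cdot\bM\vec b\,''}{u}-\frac{(\vec b\cdot\bM\vec b\,')^2}{u^3}\ge-C|\vec e\,|.
\]
Both $\vec b\,'$ and $u'$ tend to $0$ as $t\to T$. Integrating twice and letting $r\to0$, we get
\begin{equation}\label{eq:convex}
|\vec b(t)|\lesssim|\vec b(0)|+\int_0^t\!\int_{t'}^T|\vec e(t'')|\,dt''dt' .
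\end{equation}
Now $\int_t^T|\vec e\,|\le2s^{-1}(s/t_0)^\beta\big(As^{-\delta}\|\vec b\|_\beta+[\vec f]_\beta\big)$. Hence
\[
(s/t_0)^{-\beta}|\vec b(t)|\le C_A\big(|\vec b(0)|+t_0^{-\delta}\|\vec b\|_\beta+\beta^{-1}[\vec f]_\beta\big).
\]
Since $|\vec b\,'(t)|\lesssim\int_t^T(As^{-2}|\vec b|+|\vec e\,|)$, the same bound holds for $(s/t_0)^{-\beta}s|\vec b\,'(t)|$. For $t_0$ large, independently of $\beta$ and $T$, the term $t_0^{-\delta}\|\vec b\|_\beta$ can be absorbed.
\end{proof}

\begin{proposition}\label{prop:ode}
For every sufficiently large $K$ there is $\eta>0$ with the following property. Let $\vec\alpha\in\cA(\eta)$ and $t_0:=\rho(\vec\alpha)^{-1/2}$. Then the reduced system has exactly one solution $z(\vec\alpha;t)=(\vec a,\vec v)$ on $[0,\infty)$ such that $\vec a(0)=\vec\alpha$ and $\eps(z)\le K/s$. It is smooth in $\vec\alpha$ and satisfies $\eps(z)\simeq1/s$. For $|\gamma|\ge1$ and $0<\beta\le\frac12$,
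\begin{equation}\label{eq:dz}
|\p_{\vec\alpha}^\gamma\vec a|+s|\p_{\vec\alpha}^\gamma\vec v|\le C_{\gamma,\beta}\,(s/t_0)^\beta .
\end{equation}
\end{proposition}

\begin{proof}
For $0\le T<\infty$, consider the problem
\begin{equation}\label{eq:bvp}
z'=X(z)\ \text{ and }\ \eps(z)\le K/s\ \text{ on }[0,T],\qquad\vec a(0)=\vec\alpha,\qquad\vec v(T)=0 .
\end{equation}

\textbf{Step 1.} (A priori bound.) We show that \eqref{eq:bvp} implies $\eps\simeq1/s$, with constants independent of $K$ and $T$, if $\eta$ is small depending on $K$. Since $X(1/\eps)\in\cS^0$, we have $|(1/\eps)'|\lesssim1$. Together with $\eps(z(0))\ge1/t_0$, this gives $\eps\gtrsim1/s$. For $t_0$ large, $|\bM\vec F-\nabla\rho|\le K^{-1}s^{-2}$ along the solution. Therefore
\[
\Big|\frac d{dt}\Big(\frac12\vec v\cdot\bM\vec v-\rho\Big)\Big|\le s^{-3},\qquad
\frac d{dt}\sum_kkM_kv_k=-\sum_km_kw_k+O(s^{-2}).
\]
Integrating from $t$ to $T$, we get $|\vec v|^2\lesssim\rho+s^{-2}$ and $\int_t^T\rho\lesssim|\vec v(t)|+s^{-1}$. Hence $\eps(z(0))\simeq1/t_0$ and $\int_t^T\eps^2\lesssim\eps(z(t))$. Lemma~\ref{lem:growth} with $\ell=1/\eps$ gives $\eps\le C_1/s$, with $C_1$ independent of $K$ and $T$. We assume that $K\ge2C_1$.

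\textbf{Step 2.} (Uniqueness and non-degeneracy.) Let $z$ and $z^\sharp$ be solutions with $\eps\le K/s$. By convexity of $\eps^2$, the same bound holds on the segment joining $z(t)$ to $z^\sharp(t)$. By Proposition~\ref{prop:Q}, the difference $\vec b:=\vec a^{\,\sharp}-\vec a$ solves an equation of the form \eqref{eq:linode}, with $\vec f=0$, with $A$ depending only on $K$, and with
\[
P=\int_0^1D^2\rho(\vec a+r\vec b)\,dr\ge0 .
\]
Since $|\vec b\,'|\le2K/s$, the norm $\|\vec b\|_{1/2}$ is finite. Lemma~\ref{lem:convex} thus gives uniqueness, both for \eqref{eq:bvp} and on $[0,\infty)$. The linearization around a solution of \eqref{eq:bvp} has the same form. By the lemma, the derivative of the map $\vec v(0)\mapsto\vec v(T)$ is injective, hence invertible.

\textbf{Step 3.} (Solvability of \eqref{eq:bvp}.) The set of $T$ for which \eqref{eq:bvp} has a solution contains $0$. It is closed, because the initial velocities are bounded and the solutions stay in $\{\eps\le K/t_0\}\subset\Omega$. It is open by Step 2 and the implicit function theorem, because Step 1 improves the constraint on $\eps$ by a factor $2$. So \eqref{eq:bvp} has a unique solution $z_T(\vec\alpha;\cdot)$ for every $T$. For the same reasons, this solution is smooth in $\vec\alpha$.

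\textbf{Step 4.} (Uniform bounds.) We prove \eqref{eq:dz} for $z_T$, uniformly in $T$, by induction on $|\gamma|$. The function $\vec b:=\p^\gamma_{\vec\alpha}\vec a_T$ solves the linearized equation with a forcing $\vec f$, and satisfies $|\vec b(0)|\le1$ and $\vec b\,'(T)=0$. If $|\gamma|=1$, then $\vec f=0$. Otherwise, each term of $\vec f$ is a derivative $\bM\p_{\vec a}^i\p_{\vec v}^j\vec F=O(s^{j-2})$, with $2\le i+j\le|\gamma|$, multiplied by $i$ derivatives of $\vec a_T$ and $j$ derivatives of $\vec v_T$ of order less than $|\gamma|$. The induction hypothesis with exponent $\beta/|\gamma|$ bounds $[\vec f]_\beta$, and Lemma~\ref{lem:convex} completes the induction.

Along a sequence $T\to\infty$, the maps $\vec\alpha\mapsto z_T(\vec\alpha;0)$ therefore converge in $C^\infty_{\mathrm{loc}}$. The solutions with the limiting initial data have all the required properties.
\end{proof}

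\section{Analysis of the projected equation}\label{sec:proj}

\subsection{An energy estimate}
We treat the linearized equation ($\theta=0$) and the nonlinear equation ($\theta=1$) together. Let
\[
V_0(Q,h):=\tfrac12U''(Q)h^2,\qquad V_1(Q,h):=U(Q+h)-U(Q)-U'(Q)h .
\]

\begin{lemma}\label{lem:energy}
Let $A\ge1$ and $\theta\in\{0,1\}$, and let $t_0$ be large enough depending on $A$. Let $z:[0,\infty)\to\Omega$ be $C^1$. Let $\bs h=(h,\dot h)$, $\lambda$ and $f$ be continuous with values in $\cE$, $\R^{2n}$ and $L^2$. Suppose that
\begin{equation}\label{eq:proj}
\begin{gathered}
\p_t\bs h=\big(\dot h,\ \p_x^2h-\p_hV_\theta(Q(z),h)+f\big)-D\bs Q(z)\lambda,\\
z'=X(z)+\theta\lambda,\qquad\la h,Z_k\ra=\la\dot h,Z_k\ra=0\quad\text{for all }k,
\end{gathered}
\end{equation}
and that $\eps(z)+\theta\|\bs h\|_\cE+\theta s\|f\|_{L^2}\le A/s$. Then, with constants depending on $A$,
\begin{equation}\label{eq:lambda}
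|\lambda|\lesssim s^{-1}\|\bs h\|_\cE+\|f\|_{L^2},
\end{equation}
and there is a $C^1$ function $I(t)\simeq\|\bs h(t)\|_\cE^2$ such that
\begin{equation}\label{eq:I}
|I'|\lesssim\frac{I}{s\log s}+\|f\|_{L^2}\sqrt I .
\end{equation}
\end{lemma}

\begin{proof}
Write $V=V_\theta(Q,h)$. We have $|\p_hV-U''(H(\vec a))h|\lesssim s^{-1}|h|$ and $\|LZ_k\|_{L^2}\lesssim s^{-1}$. Hence
\begin{equation}\label{eq:ker}
|\la-\p_x^2h+\p_hV,Z_k\ra|\lesssim s^{-1}\|h\|_{L^2}.
\end{equation}
Differentiate the orthogonality conditions. By \eqref{eq:DQ}, \eqref{eq:ker} and $|\vec a\,'|\lesssim s^{-1}+\theta|\lambda|$, we get
\[
|\lambda|\lesssim\big(s^{-1/2}+\theta\|\bs h\|_\cE\big)|\lambda|+s^{-1}\|\bs h\|_\cE+\|f\|_{L^2},
\]
which proves \eqref{eq:lambda}. In particular $\theta|\lambda|\lesssim s^{-2}$, so that $|\vec a\,'-\vec v|+|\vec v\,'|\lesssim s^{-2}$.

Let $\xi:=\sum_kv_k\chi_k$. We have $\p_tQ=\sum_kv_kZ_k+O(s^{-2})$ in $L^\infty$. So \eqref{eq:chi} and \eqref{eq:cross} give, pointwise,
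\begin{equation}\label{eq:xi}
|\xi|\lesssim\frac1s,\qquad|\p_t\xi|+|\p_x\xi|+|\p_tQ+\xi\p_xQ|\lesssim\frac1{s\log s}.
\end{equation}
Define
\[
I:=\int\Big(\tfrac12\dot h^2+\tfrac12(\p_xh)^2+V+\xi\,\dot h\,\p_xh\Big)dx .
\]
By Lemma~\ref{lem:coer}, $I\simeq\|\bs h\|_\cE^2$. With $(e_1,e_2):=(0,f)-D\bs Q(z)\lambda$, integration by parts gives
\begin{align*}
I'={}&\int\Big(\p_QV\,(\p_tQ+\xi\p_xQ)+\p_t\xi\,\dot h\,\p_xh-\p_x\xi\,\big(\tfrac12\dot h^2+\tfrac12(\p_xh)^2-V\big)\Big)dx\\
&+\la-\p_x^2h+\p_hV,e_1\ra+\la\dot h,e_2\ra+\int\xi\,\big(e_2\,\p_xh+\dot h\,\p_xe_1\big)dx .
\end{align*}
Since $|V|+|\p_QV|\lesssim h^2$, the first line is $O(I/(s\log s))$ by \eqref{eq:xi}. By \eqref{eq:DQ}, \eqref{eq:ker} and $\la\dot h,Z_k\ra=0$, the second line is $O\big((s^{-1/2}|\lambda|+\|f\|_{L^2})\|\bs h\|_\cE\big)$. Inserting \eqref{eq:lambda}, we obtain \eqref{eq:I}.
\end{proof}

\subsection{From trapped solutions to the reduced system}

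\begin{proposition}\label{prop:flat}
In the setting of Proposition~\ref{prop:apriori}, with $\eta$ small enough, there is a solution $z^\sharp=(\vec a^{\,\sharp},\vec v^{\,\sharp})$ of the reduced system on $[0,\infty)$ such that $\eps(z^\sharp)\lesssim1/s$ and, for every $N$,
\[
\|\bs\phi-\bs Q(z^\sharp)\|_\cE+|\vec a-\vec a^{\,\sharp}|+|\vec a\,'-\vec v^{\,\sharp}|\le C_Ns^{-N}.
\]
The constants do not depend on $\bs\phi$.
\end{proposition}

\begin{proof}
Note that $t_0\gtrsim\eta^{-1/2}$ is large. The map $\vec v\mapsto(\la\dot Q(\vec a,\vec v),Z_k\ra)_k$ is $O(\rho)$ at $0$, and by \eqref{eq:DQ} its derivative is close to $\bM$ on a fixed small ball. So there is a unique $\vec v(t)$ in this ball such that $\la\p_t\phi-\dot Q(\vec a,\vec v),Z_k\ra=0$ for all $k$, and $|\vec v|\lesssim1/s$. It is $C^1$, because $\p_t^2\phi$ is continuous in $H^{-1}$.

Let $z:=(\vec a,\vec v)$, $\bs h:=\bs\phi-\bs Q(z)$ and $\lambda:=z'-X(z)$. By \eqref{eq:inv} and $\la G,Z_k\ra=0$, the system \eqref{eq:proj} holds with $\theta=1$ and $f=-R(z)$. By Proposition~\ref{prop:apriori}, Lemma~\ref{lem:energy} applies with a constant $A$ independent of $\bs\phi$, and $I\lesssim s^{-2}$. For $t_0$ large, \eqref{eq:I} gives
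\[
(sI)'\ge-Cs\|R(z)\|_{L^2}\sqrt I\ge-C_Ns^{-N}\qquad\text{for every }N .
\]
Since $sI\to0$, we can integrate from infinity. Using also \eqref{eq:lambda}, we get $\|\bs h\|_\cE+|\lambda|\le C_Ns^{-N}$ for every $N$.

It remains to replace $z$ by an exact solution. Let $z_T$ solve the reduced system with $z_T(T)=z(T)$, and put $D:=|\vec a_T-\vec a|+s|\vec v_T-\vec v|$. As long as $D\le1$, we have $\eps\lesssim1/s$ on the segment between $z$ and $z_T$. Since $\vec F\in\cS^2$, this gives $|D'|\le CD/s+2s|\lambda|$ almost everywhere. By Gronwall's inequality, backwards from $T$,
\[
D(t)\lesssim\int_t^Ts^{C+1}|\lambda|\le C_Ns^{-N}.
\]
For $t_0$ large the bound $D\le1$ thus persists on $[0,T]$. A subsequential limit of $z_T$ as $T\to\infty$ is the required solution $z^\sharp$.
\end{proof}

Since $\rho(\vec a^{\,\sharp}(0))\simeq t_0^{-2}$, we can now fix $K$ in Proposition~\ref{prop:ode} so large that, for $\eta$ small, the solution $z^\sharp$ always belongs to the uniqueness class of that proposition. In other words,
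\begin{equation}\label{eq:ident}
z^\sharp=z(\vec\alpha;\cdot)\qquad\text{with }\vec\alpha=\vec a^{\,\sharp}(0).
\end{equation}

\subsection{From the reduced system to kink clusters}
In this subsection $\eta$ is small, $\vec\alpha\in\cA(\eta)$, $t_0=\rho(\vec\alpha)^{-1/2}$ and $z=z(\vec\alpha;t)$. The functions $Q$, $\bs Q$ and $R$ are evaluated at $z$. Thus $\p_tQ=\dot Q$ and $\p_t^2Q-\p_x^2Q+U'(Q)=R$.

\begin{lemma}\label{lem:poly}
There is $N_0$, independent of $\vec\alpha$, with the following property. Let $\bs\psi=(\psi,\p_t\psi)\in C([t_1,T];\cE)$, with $t_1\ge0$, satisfy
\[
\|\p_t^2\psi-\p_x^2\psi+U''(Q)\psi\|_{L^2}\le s^{-N_0-2}\|\psi\|_{H^1}+r(t).
\]
Then, for $t\in[t_1,T]$,
\[
\|\bs\psi(t)\|_\cE\lesssim(t_0+T)^{N_0}\|\bs\psi(T)\|_\cE+\int_t^T(t_0+t')^{N_0}r(t')\,dt' .
\]
\end{lemma}

\begin{proof}
By Duhamel's formula and Gronwall's inequality, it suffices to treat solutions of $\p_t^2\psi-\p_x^2\psi+U''(Q)\psi=0$. By \eqref{eq:DQ}, there is a unique decomposition
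\[
\bs\psi=D\bs Q(z)\zeta+\bs h,\qquad\zeta=(\vec b,\vec c),\qquad\la h,Z_k\ra=\la\dot h,Z_k\ra=0 .
\]
Here $\zeta$ is $C^1$ and $|\zeta|+\|\bs h\|_\cE\simeq\|\bs\psi\|_\cE$. Differentiating \eqref{eq:inv} in the direction $\zeta$, we see that \eqref{eq:proj} holds with
\[
\theta=0,\qquad\lambda=\zeta'-DX(z)\zeta,\qquad f=-DR(z)\zeta .
\]
Let $\Xi:=I+s^{-2}|\vec b|^2+|\vec c\,|^2$. Since $R\in\cS^\infty$, \eqref{eq:lambda} gives $\|f\|_{L^2}+|\lambda|\lesssim s^{-1}\sqrt\Xi$. Since $\vec F\in\cS^2$,
\[
|\vec b\,'|\le|\vec c\,|+|\lambda|,\qquad|\vec c\,'|\lesssim s^{-2}|\vec b|+s^{-1}|\vec c\,|+|\lambda| .
\]
Together with \eqref{eq:I}, this gives $|\Xi'|\le C\,\Xi/s$. As $s^{-2}\|\bs\psi\|_\cE^2\lesssim\Xi\lesssim\|\bs\psi\|_\cE^2$, the claim follows with $N_0=1+C/2$.
\end{proof}

\begin{proposition}\label{prop:shadow}
For each $\vec\alpha\in\cA(\eta)$, exactly one solution $\bs\phi(\vec\alpha;\cdot)$ of \eqref{eq:csf} satisfies $\|\bs\phi-\bs Q\|_\cE=O(t^{-N_0-3})$ as $t\to\infty$. For each $t\ge0$ it is a smooth function of $\vec\alpha$ with values in $\cE_\omega$, and
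\begin{equation}\label{eq:shadow}
\big\|\p_{\vec\alpha}^\gamma\big(\bs\phi(\vec\alpha;t)-\bs Q(z(\vec\alpha;t))\big)\big\|_\cE\le C_{\gamma,N}\,s^{-N}\qquad\text{for all }\gamma,N .
\end{equation}
\end{proposition}

\begin{proof}
Let $\bs\phi_T$ be the solution with $\bs\phi_T(T)=\bs Q(z(\vec\alpha;T))$. It is smooth in $\vec\alpha$. The difference $\bs\psi_T:=\bs\phi_T-\bs Q$ vanishes at $t=T$ and solves
\begin{equation}\label{eq:psiT}
\p_t^2\psi_T-\p_x^2\psi_T+U'(Q+\psi_T)-U'(Q)=-R .
\end{equation}
On any interval $[t_1,T]$ where $\|\bs\psi_T\|_\cE\le s^{-N_0-3}$, Lemma~\ref{lem:poly} applies with $r=\|R\|_{L^2}$. It gives $\|\bs\psi_T\|_\cE\le C_Ns^{-N}$ for all $N$. For $t_0$ large, a continuity argument extends these bounds to $[0,T]$.

Next, apply $\p^\gamma_{\vec\alpha}$ to \eqref{eq:psiT}. The nonlinearity produces the term $U''(Q+\psi_T)\p^\gamma_{\vec\alpha}\psi_T$. Each of its other terms contains either a derivative of $\psi_T$ of order less than $|\gamma|$, or a difference $U^{(j)}(Q+\psi_T)-U^{(j)}(Q)$. The derivatives of $Q$ are bounded by powers of $s$, by \eqref{eq:dz}, and $\p_{\vec\alpha}^\gamma R=O(s^{-N})$ for all $N$. By Lemma~\ref{lem:poly} and induction on $|\gamma|$, the bound \eqref{eq:shadow} holds for $\bs\phi_T$ on $[0,T]$, uniformly in $T$.

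For $t\le T<T'$, Lemma~\ref{lem:poly} with $r=0$ gives
\[
\|\bs\phi_{T'}(t)-\bs\phi_T(t)\|_\cE\lesssim(t_0+T)^{N_0}\|\bs\psi_{T'}(T)\|_\cE\lesssim(t_0+T)^{-1}.
\]
So $\bs\phi_T(t)$ converges as $T\to\infty$, uniformly in $\vec\alpha$. By interpolation, all its derivatives in $\vec\alpha$ converge locally uniformly. The limit solves \eqref{eq:csf} and satisfies \eqref{eq:shadow}.

Finally, the difference of two solutions as in the statement satisfies the hypothesis of Lemma~\ref{lem:poly} with $r=0$, once $t_1$ is large. Letting $T\to\infty$ shows that it vanishes.
\end{proof}

\section{Proof of the classification and its consequences}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bs\Psi(\vec\alpha):=\bs\phi(\vec\alpha;0)$ for $\vec\alpha\in\cA(\eta)$. Recall that $\bs Q-\bs H\in\cS^1(\cE)$. Propositions~\ref{prop:ode} and \ref{prop:shadow} give
\begin{equation}\label{eq:Psi}
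\bfd(S_t\bs\Psi(\vec\alpha))\lesssim\big(\rho(\vec\alpha)^{-1/2}+t\big)^{-2},\qquad
\|\p^\gamma(\bs\Psi-\bs H)(\vec\alpha)\|_\cE\le C_\gamma\rho(\vec\alpha)^{1/2}.
\end{equation}
Let $J(\vec\alpha):=\vec a(\bs\Psi(\vec\alpha))$. The position map has bounded derivatives and sends $\bs H(\vec\alpha)$ to $\vec\alpha$. Hence
\[
|\p^\gamma(J-\operatorname{Id})|\le C_\gamma\rho^{1/2}\qquad\text{for all }\gamma .
\]
Decrease $\eta$ so that $|DJ-\operatorname{Id}|\le\frac12$. As $\cA(\eta)$ is convex, $J$ is then a diffeomorphism onto its image. This image contains $\cA(\eta/2)$. Indeed, for $\vec a_0\in\cA(\eta/2)$, a closed ball around $\vec a_0$ of radius independent of $\eta$ lies in $\cA(\eta)$. If $\eta$ is small, $\vec\alpha\mapsto\vec\alpha-J(\vec\alpha)+\vec a_0$ is a contraction of this ball.

Set $\eta_1:=\eta/2$ and $\bs\Phi:=\bs\Psi\circ J^{-1}$. The map $J^{-1}-\operatorname{Id}$ obeys the same bounds as $J-\operatorname{Id}$, so (i) and (iii) follow from \eqref{eq:Psi}.

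To prove (ii), let $\bs\phi$ be $\eta_0$-trapped, with $\eta_0\ll\eta_1$. By Lemma~\ref{lem:mod}, $\vec a_0\in\cA(\eta_1)$. By Proposition~\ref{prop:flat} and \eqref{eq:ident}, there is $\vec\alpha\in\cA(\eta)$ such that $\bs\phi(t)-\bs Q(z(\vec\alpha;t))=O(t^{-N})$ for all $N$. By Proposition~\ref{prop:shadow}, $\bs\phi(0)=\bs\Psi(\vec\alpha)$. Then $J(\vec\alpha)=\vec a_0$, and so $\bs\phi(0)=\bs\Phi(\vec a_0)$.

In the symmetric case, the parameters of \cite[Lemma 1.5]{JL} are defined by $2n$ orthogonality conditions relative to a multikink with small Lorentz parameters. These equations are smooth with bounded derivatives, and their Jacobian is uniformly invertible \cite[proof of Lemma 4.1]{JL}. So this position map also has bounded derivatives of each positive order, and it sends $\bs H(\vec\alpha)$ to $\vec\alpha$. The argument above applies to it without change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
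\textbf{Step 1.} (The flow in the positions.) Choose $\eta_2$ so small that the solutions starting in $\bs\Phi(\cA(2\eta_2))$ are $\eta_0$-trapped. Let $\bs\phi$ be such a solution, and let $z^\sharp$ be given by Proposition~\ref{prop:flat}. Since $\sum_kk\,\p_{a_k}\rho=-\sum_km_kw_k$, we have $|\nabla\rho|\simeq\rho$. By convexity of $\rho$,
\[
\frac{d^2}{dt^2}\rho(\vec a^{\,\sharp})\ge\nabla\rho\cdot\vec F(z^\sharp)=\nabla\rho\cdot\bM^{-1}\nabla\rho+O(s^{-4-\delta})\gtrsim s^{-4}.
\]
Integrating from infinity and using Proposition~\ref{prop:flat}, we get
\begin{equation}\label{eq:mono}
\frac d{dt}\rho(\vec a(t))\le-c\,\rho(\vec a(t))^{3/2}.
\end{equation}
Theorem~\ref{thm:main}(ii), applied to time translates of $\bs\phi$, gives $\bs\phi(t)=\bs\Phi(\vec a(t))$ for $t\ge0$. Inserting this into \eqref{eq:aprime}, we find $\vec a\,'=\vec Y(\vec a)$ for a smooth bounded vector field $\vec Y$ on $\cA(2\eta_2)$. Its flow $\varphi_t$ satisfies $S_t\circ\bs\Phi=\bs\Phi\circ\varphi_t$ for $t\ge0$.

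By \eqref{eq:mono}, $\vec Y$ is transverse to $\Sigma:=\{\rho=\eta_2\}$, and the backward orbit of any point of $\cA(\eta_2)$ meets $\Sigma$ exactly once. Thus $(t,\vec a)\mapsto\varphi_t(\vec a)$ is a diffeomorphism of $(0,\infty)\times\Sigma$ onto $\cA(\eta_2)$.

\textbf{Step 2.} (Global parametrization.) Consider the map $(t,\vec a)\mapsto S_t\bs\Phi(\vec a)$ from $\R\times\Sigma$ to $\cM$. For any $T$, on $\{t>-T\}$ it equals $S_{-T}\bs\Phi(\varphi_{t+T}(\vec a))$. By Step 1, it is therefore a smooth injective immersion. It is onto, because by Theorem~\ref{thm:main}(ii) every cluster eventually lies in $\bs\Phi(\cA(\eta_2))$.

The map $\vec a\mapsto\big(a_1,(w_k(\vec a)/\eta_2)_k\big)$ identifies $\Sigma$ with $\R\times\Delta$. By uniqueness, adding $x_0$ to all the positions translates $\bs\Phi(\vec a)$ by $x_0$. So our map is $\bs\Theta$, where $\bs\phi_q$ is the solution starting from the image under $\bs\Phi$ of the point $(0,q)\in\Sigma$.

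\textbf{Step 3.} (The symplectic form.) The functions $\bs\psi_i:=\p_{\alpha_i}\bs\phi(\vec\alpha;t)$ solve the equation linearized around $\bs\phi(\vec\alpha;\cdot)$, so their symplectic products do not depend on $t$. By \eqref{eq:shadow}, $\dot Q\in\cS^1(L^2)$, and \eqref{eq:dz} with $\beta=\frac14$, we have $\|\psi_i\|_{L^2}\lesssim s^{1/4}$ and $\|\p_t\psi_i\|_{L^2}\lesssim s^{-3/4}$. Hence these products vanish. The flow preserves the symplectic form, which extends the conclusion to all of $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
For any $\eta>0$, a suitable time translate of a cluster is $\eta$-trapped. So the first assertion follows from Proposition~\ref{prop:apriori}. For the second, Proposition~\ref{prop:flat} provides a solution $z^\sharp$ of the reduced system, defined for large $t$, with $\eps(z^\sharp)=O(1/t)$. The estimate on $\phi-H(\vec a)$ follows from the bound on $G$ in Proposition~\ref{prop:Q} and from $XG\in\cS^{5/2}(H^2)$. It remains to find the asymptotics of $\vec a^{\,\sharp}$.

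Its center of mass $\bar a:=E_*^{-1}\sum_kM_ka_k^\sharp$ satisfies $\bar a''=O(t^{-2-\delta})$ and $\bar a'\to0$. Hence $\bar a'=O(t^{-1-\delta})$ and $\bar a=x_0+O(t^{-\delta})$. Next, $(a_k^*)'=\nu_k/t$ and, with $\Gamma_0=\Gamma_n=0$,
\[
\p_{a_k}\rho(\vec a^{\,*})=(\Gamma_k-\Gamma_{k-1})t^{-2}=M_k(a_k^*)'' .
\]
So $b_k:=a_k^\sharp-\bar a-a_k^*$ satisfies $\sum_kM_kb_k=0$, $\vec b\,'\to0$ and
\[
\bM\vec b\,''=P\vec b+O(t^{-2-\delta}),\qquad P:=\int_0^1D^2\rho(\vec a^{\,*}+r\vec b)\,dr\ge0 .
\]
By the argument leading to \eqref{eq:convex}, $\vec b$ is bounded. Consequently $w_k(\vec a^{\,*}+r\vec b)\simeq t^{-2}$ for \emph{every} $k$, and $\vec b\cdot P\vec b\ge ct^{-2}\,\vec b\cdot\bM\vec b$ for some $c>0$. The function $u:=(\vec b\cdot\bM\vec b)^{1/2}$ thus satisfies
\[
u''\ge ct^{-2}u-Ct^{-2-\delta}\qquad\text{wherever }u>0,
\]
on some interval $[t_1,\infty)$. Decrease $\delta$ so that $\delta(\delta+1)\le c/2$. For $B$ large and any $r>0$, the function $u-Bt^{-\delta}-rt$ is negative at $t_1$ and near infinity, and is strictly convex wherever it is positive. So it is nowhere positive. Letting $r\to0$ gives $\vec b=O(t^{-\delta})$. In particular $\vec b\to0$, and we can repeat the argument with $c$, hence $\delta$, independent of the solution. Finally $\vec b\,''=O(t^{-2-\delta})$, so $\vec b\,'=O(t^{-1-\delta})$.
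\end{proof}

\section{A sine-Gordon cluster with a collision}\label{sec:sg}

\begin{proof}[Proof of Theorem~\ref{thm:sg}]
We use the threshold solution from \cite{MORW}, and verify the properties that we need by means of Hirota's bilinear method \cite{Hi}. Let
\[
p_\pm:=1\pm2x+2t^2,\qquad\tau:=1+p_-e^{2x}+i\big(p_+e^x+e^{3x}\big).
\]
Since $p_++p_->0$, at each point the real or the imaginary part of $\tau$ is positive. So $u:=4\arg\tau$ is smooth, with the argument taken in $(-\frac\pi2,\pi)$. We have
\[
\tau\,(\p_x^2\tau-\p_t^2\tau)-(\p_x\tau)^2+(\p_t\tau)^2=\tfrac14(\tau^2-\bar\tau^2),
\]
since both sides expand to $i\big(p_+e^x+(1+p_+p_-)e^{3x}+p_-e^{5x}\big)$. Dividing by $\tau^2$ and taking imaginary parts gives $\p_x^2u-\p_t^2u=\sin u$. Hence $\phi:=1-u/\pi$ solves \eqref{eq:csf}. It is even in $t$.

Next, we check that $\bs\phi$ is a cluster. Here $H_1=H_3=-H_2=1-\frac4\pi\arctan e^x$. For large $t$, put $\Lambda:=2t^2$ and $\vec b:=(-\log\Lambda,0,\log\Lambda)$. Then $H(\vec b)=1-\frac4\pi\arg\tau_0$, where
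\[
\tau_0:=(1+i\Lambda e^x)(1-ie^x)(1+i\Lambda^{-1}e^x)=1+(\Lambda-1+\Lambda^{-1})(ie^x+e^{2x})+ie^{3x}.
\]
We have $|\p_x\tau_0|\lesssim|\tau_0|\simeq1+\Lambda e^x+\Lambda e^{2x}+e^{3x}$. Both $\tau-\tau_0$ and its $x$-derivative are $O\big((1+|x|)(e^x+e^{2x})\big)$. With $\mu(x):=\min(\Lambda^{-1},e^{-|x|})$, this gives
\[
\Big|\frac\tau{\tau_0}-1\Big|+\Big|\p_x\frac\tau{\tau_0}\Big|\lesssim(1+|x|)\mu,\qquad\Big|\frac{\p_t\tau}{\tau}\Big|\lesssim t\mu .
\]
The right-hand sides tend to $0$ in $L^2\cap L^\infty$. So $\|\bs\phi(t)-\bs H(\vec b)\|_\cE\to0$, and $\bs\phi$ is a cluster.

Since $\cM$ is invariant under the flow, it contains both
\[
\bs\phi(T)=(\phi(T),\p_t\phi(T))\qquad\text{and}\qquad\bs\phi(-T)=(\phi(T),-\p_t\phi(T)).
\]
These two states have the same value of $\bfd$, which tends to $0$ as $T\to\infty$. For large $T$ they are distinct, because $\vec a\,'(T)\neq0$ by Theorem~\ref{thm:asym}, so that $\p_t\phi(T)\ne0$ by \eqref{eq:aprime}. Their positions in the sense of Lemma~\ref{lem:mod} agree, since these depend only on the first component. For the parameters of \cite[Lemma 1.5]{JL}, changing the sign of the second component replaces $(\vec a,\vec v)$ by $(\vec a,-\vec v)$. So the positions agree in that sense as well.
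\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} H.~Brezis, \emph{\'Equations d'\'evolution du second ordre associ\'ees \`a des op\'erateurs monotones}, Israel J. Math. \textbf{12} (1972).

\bibitem{CJ} G.~Chen and J.~Jendrej, \emph{Kink networks for scalar fields in dimension $1+1$}, arXiv:2109.14342.

\bibitem{Hi} R.~Hirota, \emph{Exact solution of the sine-Gordon equation for multiple collisions of solitons}, J. Phys. Soc. Japan \textbf{33} (1972).

\bibitem{JKL} J.~Jendrej, M.~Kowalczyk and A.~Lawrie, \emph{Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line}, Duke Math. J. \textbf{171} (2022); arXiv:1911.02064.

\bibitem{JL0} J.~Jendrej and A.~Lawrie, \emph{Dynamics of kink clusters for scalar fields in dimension $1+1$}, arXiv:2303.11297.

\bibitem{JL} J.~Jendrej and A.~Lawrie, \emph{Classification of kink clusters for scalar fields in dimension $1+1$}, arXiv:2412.16274.

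\bibitem{KMR} J.~Krieger, Y.~Martel and P.~Rapha\"el, \emph{Two-soliton solutions to the three-dimensional gravitational Hartree equation}, Comm. Pure Appl. Math. \textbf{62} (2009).

\bibitem{MORW} N.~S.~Manton, K.~Ole\'s, T.~Roma\'nczukiewicz and A.~Wereszczy\'nski, \emph{Kink moduli spaces: collective coordinates reconsidered}, arXiv:2008.01026.

\bibitem{MS} N.~Manton and P.~Sutcliffe, \emph{Topological Solitons}, Cambridge University Press, 2004.

\bibitem{Ma} Y.~Martel, \emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations}, Amer. J. Math. \textbf{127} (2005).

\bibitem{Me} F.~Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. \textbf{129} (1990).

\bibitem{Mo} A.~Moutinho, \emph{Approximate kink-kink solutions for the $\phi^6$ model in the low-speed limit}, arXiv:2211.09714.

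\bibitem{RS} P.~Rapha\"el and J.~Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. \textbf{24} (2011).

\end{thebibliography}

\end{document}
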